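\documentclass[11pt]{amsart}
\usepackage{a4wide, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Large time behavior of degenerate systems]
{Large time behavior of fully nonlinear degenerate parabolic systems
with one strictly convex Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that uniformly Lipschitz solutions of weakly coupled systems of
Bellman equations on the torus converge for large time, with no ellipticity
assumption. It is enough that the Hamiltonians be convex and that one of
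them be strictly convex. This is needed only near the points where all the
diffusions degenerate in a common direction, and only up to a multiple of the
quadratic form of the diffusion. The result appears to be new already for a
single fully nonlinear equation. We prove gradient bounds which make it
unconditional for superlinear systems and for some asymmetric ones.
Two counterexamples show that the convexity of the remaining Hamiltonians
cannot be dropped, and that strict convexity cannot be shared among the
equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behavior as $t\to+\infty$ of the viscosity solutions
$u=(u_1,\dots,u_m)$ of
\begin{equation}\label{sys}
\frac{\partial u_i}{\partial t}
+\sup_{\theta\in\Theta}\big\{-\tr(A_{\theta i}(x)D^2u_i)+H_{\theta i}(x,Du_i)\big\}
+\sum_{j=1}^m k_{ij}(u_i-u_j)=0,\qquad 1\le i\le m,
\end{equation}
in $\T^N\times(0,+\infty)$, where $\T^N=\R^N/\Z^N$. The matrices
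$A_{\theta i}=\sigma_{\theta i}\sigma_{\theta i}^T$ may degenerate, the data
are Lipschitz continuous, and the coupling $k_{ij}\ge0$ is irreducible. The
case $m=1$ of a single equation is included. The question is whether
\begin{equation}\label{conv}
u_i(x,t)+ct\to v_i(x)\quad\text{uniformly in $\T^N$ as $t\to+\infty$},
\qquad 1\le i\le m,
\end{equation}
where $c\in\R$ and $v$ solve the ergodic problem
\begin{equation}\label{erg}
\sup_{\theta\in\Theta}\big\{-\tr(A_{\theta i}(x)D^2v_i)+H_{\theta i}(x,Dv_i)\big\}
+\sum_{j=1}^m k_{ij}(v_i-v_j)=c,\qquad 1\le i\le m.
\end{equation}

Ley and Nguyen \cite{ln16} proved \eqref{conv} for solutions with bounded
gradients when, at every point of the torus, one of the equations is
nondegenerate. Our main result, Theorem~\ref{main}, allows the diffusions to
degenerate in an arbitrary way. Let $\Sigma$ be the set of points at which
all the equations degenerate in a common direction, see \eqref{Sigma}. This
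set is empty in \cite{ln16}, and here it may be the whole torus. We prove
\eqref{conv} for solutions with bounded gradients as soon as, near each point
of $\Sigma$ and for some $\Lambda\ge0$,
\[
p\mapsto H_{\theta i}(x,p)+\Lambda\langle A_{\theta i}(x)p,p\rangle
\quad\text{is convex for every $i$ and strictly convex for one $i$.}
\]
The distinguished index may vary from one point of $\Sigma$ to another. No
convexity is required away from $\Sigma$.

Here are two applications. The first is the scalar equation
\begin{equation}\label{ex-scalar}
\frac{\partial u}{\partial t}
+\sup_{\theta\in\Theta}\{-\tr(A_\theta(x)D^2u)-f_\theta(x)\}+|Du|^k=0,\qquad k>1.
\end{equation}
Convergence holds for all Lipschitz $\sigma_\theta,f_\theta$ and all
continuous initial data. The second is the asymmetric system which is the
model example of \cite{ln16},
\begin{equation}\label{ex-asym}
\left\{
\begin{array}{l}
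\displaystyle\frac{\partial u_1}{\partial t}-\tr(A_1(x)D^2u_1)
+\langle b(x),Du_1\rangle+u_1-u_2=f_1(x),\\[3mm]
\displaystyle\frac{\partial u_2}{\partial t}-\tr(A_2(x)D^2u_2)
+|Du_2|^2+u_2-u_1=f_2(x).
\end{array}\right.
\end{equation}
There, $A_1$ is uniformly elliptic. We obtain convergence when both $A_1$ and
$A_2$ are degenerate, provided
${\rm Lip}(b)+{\rm Lip}(\sigma_1)^2<1$. This inequality serves only to bound
the gradients.

Two natural strengthenings of the theorem are false. One nondegenerate
equation forces convergence whatever the other Hamiltonians are, but one
strictly convex Hamiltonian does not (Example~\ref{ex-nonconvex}).
Ellipticity may be shared among the equations, in the sense that
$\sum_iA_i>0$ suffices, but strict convexity may not
(Example~\ref{ex-split}).

Let us explain the difficulty and the idea of the proof for $m=1$ and $c=0$.
Following the first order argument of Barles and Souganidis \cite{bs00}, we
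try to show that the limits $U$ of the time translates of $u$ are monotone in
time. If they are not, we compare $U(x,t)$ with
$(1-\delta)U(x,t+s)+\delta v(x)$, where $v$ is a stationary subsolution, and
we reach a point at which $\partial U/\partial t=\eta>0$. Formally, at this
point $v$ satisfies the equation with equality, and strict convexity gives
$DU=Dv$. For a first order equation this is absurd. For a second order
equation it is not, because $\eta$ can be balanced by $\tr(AD^2(U-v))$. This
is why the argument is regarded as a first order one, see the discussion in
the introduction of \cite{cgmt}.

Our idea is to add the viscosity inequalities with weights which are
\emph{not} those of the test function. The weight of $v$ is lowered from
$\delta$ to $\delta(1-\kappa)$, which amounts to running the equations at
slightly different speeds. This gains $\delta\kappa\eta$. The three diffusion
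matrices now carry different factors, so the three functions have to be
evaluated at different points. The resulting error is smaller than the gain
if the penalization of the distance between these points is weak enough. A
weak penalization is affordable because strict convexity keeps the points
together. For systems, we change the speed only in a strictly convex equation
and penalize strongly in the others. A corrector then transfers the gain to
the other equations through the coupling.

We now review earlier work. For first order equations, convergence is due to
Namah and Roquejoffre \cite{nr99}, Fathi \cite{fathi}, Barles and Souganidis
\cite{bs00} and Davini and Siconolfi \cite{ds06}; see also \cite{bim13}.
First order systems are studied in \cite{clln,mt14,nguyen}. Uniformly
parabolic equations were treated in \cite{bs01} by the strong maximum
principle, and \cite{ln16} extends this approach to systems. Two results on
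degenerate second order equations are closest to ours. Cagnetti, Gomes,
Mitake and Tran \cite{cgmt} use the nonlinear adjoint method and allow any
degeneracy. They require linear diffusions of class $C^2$, and $C^2$
Hamiltonians which are all uniformly convex. Their theorem is the
convergence result on which the description of the limit in \cite{gmt} rests.
Ley and Nguyen \cite{ln14} allow fully nonlinear scalar equations, but the
diffusion has to vanish on a set and to satisfy a nondegeneracy condition off
this set. We know of no earlier result for fully nonlinear equations with
arbitrary degeneracy, or for degenerate systems with a single strictly convex
Hamiltonian.

Theorem~\ref{main} contains the convergence theorem of \cite{ln16}, and
Corollary~\ref{cor} contains those of \cite{cgmt} (for irreducible
couplings). We do not recover the results for merely continuous first order
Hamiltonians, nor those of \cite{bs00,ln14} for Hamiltonians which are
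nonconvex on the degenerate set. We also leave open whether \eqref{ex-asym}
converges when both diffusions degenerate and the gradient bound fails.
Besides \cite{bs00}, our proof borrows the use of three space variables from
the semiconcavity estimates of Ishii and Lions \cite{il90}. Unequal weights on
the diffusion matrices appear in the Lipschitz estimates of Armstrong and
Tran \cite{at15}.

Section~\ref{sec:grad} contains the standing assumptions and the gradient
bounds. Section~\ref{sec:ltb} contains a strong maximum principle, the main
theorem, and the examples and counterexamples. Auxiliary results are gathered
in the Appendix.

\section{Gradient bounds for degenerate systems}\label{sec:grad}

\subsection{Standing assumptions}

Functions on $\T^N$ are identified with periodic functions on $\R^N$,
matrices carry the Frobenius norm, and $B_R$ is the closed ball of radius $R$
centered at $0$. Throughout the paper we assume
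\begin{equation}\label{reg}
\left\{\begin{array}{l}
\Theta\text{ is a compact metric space, }
A_{\theta i}=\sigma_{\theta i}\sigma_{\theta i}^T,\
\sigma_{\theta i}(x)\in\R^{N\times N},\\
\sigma_{\theta i}(x)\text{ and }H_{\theta i}(x,p)
\text{ are continuous in }(\theta,x,p),\\
\text{and they are Lipschitz on $\T^N\times B_R$ for every $R$,
uniformly in $\theta$,}
\end{array}\right.
\end{equation}
\begin{equation}\label{irr}
\left\{\begin{array}{l}
k_{ij}\ge0,\ k_{ii}=0,\text{ and for all $i\ne j$ there is a path}\\
i=i_0,i_1,\dots,i_n=j\text{ with }k_{i_{l-1}i_l}>0\text{ for }1\le l\le n.
\end{array}\right.
\end{equation}
We write
\[
(\D u)_i=\sum_jk_{ij}(u_i-u_j),\qquad k_i=\sum_jk_{ij},\qquad
\mathcal H=\max_{\theta,i,x}|H_{\theta i}(x,0)|,
\]
and $F_i(x,p,X)=\max_\theta\{-\tr(A_{\theta i}(x)X)+H_{\theta i}(x,p)\}$.
Solutions are understood in the viscosity sense \cite{cil,ik91}.

\subsection{Superlinear and asymmetric systems}

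The result of this subsection is not used in the proof of
Theorem~\ref{main}. It provides a large class of systems to which that theorem
applies. We split $\{1,\dots,m\}$ into two disjoint sets $\mathcal S$ and
$\mathcal T$, where $\mathcal T$ may be empty. The equations in $\mathcal S$
are superlinear in the sense of \cite{bs01,ln16}:
\begin{equation}\label{S}
\left\{\begin{array}{l}
\text{there are $\ell>0$ and a continuous nondecreasing
$\rho:[1,\infty)\to\R$, $\rho(+\infty)=+\infty$,}\\
\text{such that, for $i\in\mathcal S$, all $\theta$ and a.e.\ $(x,p)$ with
$|p|\ge1$,}\\[1mm]
\langle p,D_pH_{\theta i}\rangle-H_{\theta i}-\ell^{-1}|D_xH_{\theta i}|
\ge|p|\,\rho(|p|).
\end{array}\right.
\end{equation}
The equations in $\mathcal T$ need be neither elliptic nor coercive. If $s_i$
denotes a Lipschitz constant of the $\sigma_{\theta i}$, we assume
\begin{equation}\label{T}
\left\{\begin{array}{l}
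\text{for $i\in\mathcal T$ and all $\theta$, $H_{\theta i}$ is convex in $p$ and}\\[1mm]
|H_{\theta i}(x,p)-H_{\theta i}(y,p)|\le(\ell_i|p|+C)|x-y|,
\quad\text{where } \ell_i+s_i^2<\sum_{j\in\mathcal S}k_{ij}.
\end{array}\right.
\end{equation}

\begin{thm}\label{grad}
Assume \eqref{S} and \eqref{T}. For every $u_0\in W^{1,\infty}(\T^N)^m$, the
system \eqref{sys} has a unique continuous solution with $u(\cdot,0)=u_0$,
and there is $K$ such that
\begin{equation}\label{lip}
|Du_i(\cdot,t)|_\infty\le K\qquad\text{for all }t\ge0,\ 1\le i\le m.
\end{equation}
\end{thm}

As in \cite{ln16}, we first bound the oscillation and then the gradient.

\begin{proof}
\emph{1. Preliminaries.}
For $i\in\mathcal S$, $\mu\ge e^{\ell|x-y|}$ and $|p|\ge\mu$, we have
\begin{equation}\label{S2}
H_{\theta i}(x,p)-\mu H_{\theta i}(y,p/\mu)\ge|p|\,\rho(|p|/\mu)\log\mu.
\end{equation}
Indeed, by \eqref{S} the derivative of
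$s\mapsto\mu^sH_{\theta i}(x+s(y-x),\mu^{-s}p)$ on $[0,1]$ is at most
$-|p|\rho(|p|/\mu)\log\mu$. For fixed $y-x$ and $\mu$ this proves \eqref{S2}
for a.e.\ $(x,p)$, by Fubini's theorem, and hence everywhere.

Choose $\vartheta>1$ and $\varsigma>0$ such that
$(1-\vartheta^{-1})\sum_{j\in\mathcal S}k_{ij}\ge\ell_i+s_i^2+\varsigma$ for
all $i\in\mathcal T$. Given $B\ge1$, put $b_i=B$ on $\mathcal S$ and
$b_i=\vartheta B$ on $\mathcal T$. Then
\begin{equation}\label{bi}
\sum_jk_{ij}(b_i-b_j)\ge
\begin{cases}-CB,&i\in\mathcal S,\\
(\ell_i+s_i^2+\varsigma)b_i,&i\in\mathcal T.\end{cases}
\end{equation}

Replace $H_{\theta i}(x,p)$ by $H_{\theta i}(x,\pi_np)$, where $\pi_n$ is the
projection onto $B_n$. By Lemma~\ref{comp}(iii), the truncated Cauchy problem
has a continuous solution $u$. For $0<\e\le1$, the truncated system
$\e\phi_i+F_i(x,D\phi_i,D^2\phi_i)+(\D\phi)_i=0$ has a continuous solution,
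and $|\e\phi_i|\le\mathcal H$. Below, the constants $C$ do not depend on
$n,\e,B$, and the Hamiltonians are evaluated only at vectors which are bounded
independently of $n$ and $\e$. We take $n$ larger than this bound, so the
truncation plays no role in the computations.

\emph{2. Oscillation bound.}
Let $f=\phi-\min_{x,j}\phi_j(x)\ge0$. It solves
$\e f_i+F_i+(\D f)_i=c_\e$ with $|c_\e|\le\mathcal H$. Let
$\mu=e^{\ell\sqrt N}$ and suppose that
\[
\max_{i,x,y}\{f_i(x)-\mu f_i(y)-b_i(1+|x-y|)\}>0.
\]
At a maximum point, $r=|x-y|$ is positive because $f\ge0$, and $r\le\sqrt N$
by periodicity. Put $p=b_i(x-y)/r$. We apply Lemma~\ref{sums} and subtract
$\mu$ times the inequality at $y$ from the one at $x$. For some $\theta$ this
gives
\[
H_{\theta i}(x,p)-\mu H_{\theta i}(y,p/\mu)+(1+r)\sum_jk_{ij}(b_i-b_j)
\le s_i^2b_ir+(\mu-1)\mathcal H.
\]
If $i\in\mathcal S$, then \eqref{S2} and \eqref{bi} give $\rho(B/\mu)\le C$
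as soon as $B\ge\mu$. If $i\in\mathcal T$, convexity gives
$\mu H_{\theta i}(y,p/\mu)\le H_{\theta i}(y,p)+(\mu-1)\mathcal H$, and we
obtain $\varsigma b_i\le C$. Both are false for a large $B$. Hence
$f_i\le\mu\min f_i+C$.

The $i$th equation at a minimum point of $f_i$ gives
$\sum_jk_{ij}\min f_j\le(1+k_i)\min f_i+2\mathcal H$. One of these minima is
zero, so all of them are bounded by \eqref{irr}. Thus $0\le f_i\le M_0$, with
$M_0$ independent of $n$ and $\e$.

The functions $f-c_\e t$ and $f-(c_\e-\e M_0)t$ are a subsolution and a
supersolution of the truncated system \eqref{sys}. Compare them with $u$ and
let $\e\to0$ along a subsequence. We find $c$ with $|c|\le\mathcal H$ and
$|u_i+ct|\le M_1:=M_0+|u_0|_\infty$.

\emph{3. Gradient bound.}
Now let $f=u+ct+M_1$. It takes values in $[0,2M_1]$ and solves \eqref{sys}
with right-hand side $c$. Put $\mu_i(r)=e^{\ell r}$ on $\mathcal S$ and
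$\mu_i(r)=1$ on $\mathcal T$. We claim that, for a new large
$B\ge|Du_0|_\infty$,
\begin{equation}\label{claim}
f_i(x,t)\le\mu_i(|x-y|)f_i(y,t)+b_i|x-y|.
\end{equation}
If not, then for small $\e>0$ and all $h>0$ the maximum over $i,x,y,t,t'$ of
\[
f_i(x,t)-\mu_i(r)f_i(y,t')-b_ir-\e t-h(t-t')^2,\qquad r=|x-y|,
\]
exceeds a positive constant independent of $h$. For large $h$ it is therefore
attained with $0<r\le\sqrt N$ and $t,t'>0$. Lemma~\ref{sums} gives jets at
$(x,t)$ and $(y,t')$ with gradients $p$ and $p/\mu_i$, where
\[
p=\big(b_i+\mu_i'(r)f_i(y,t')\big)\frac{x-y}{r},\qquad b_i\le|p|\le b_i+C.
\]
Their Hessians $X,Y$ satisfy, up to an arbitrarily small error,
\[
\tr(A_{\theta i}(x)X)-\mu_i\tr(A_{\theta i}(y)Y)
\le s_i^2|p|r+2M_1\mu_i''s_i^2r^2+2\mu_i's_i|\sigma_{\theta i}|_\infty|p|r.
\]
The right-hand side is at most $C|p|r$, and it equals $s_i^2b_ir$ if
$i\in\mathcal T$. Subtract $\mu_i$ times the inequality at $(y,t')$ from the
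one at $(x,t)$. The time derivatives contribute $\e>0$, and
$|(1-\mu_i)c|\le Cr$. By maximality in $i$, the coupling contributes at least
\[
\sum_jk_{ij}\big[(b_i-b_j)r+(\mu_i-\mu_j)f_j(y,t')\big]
\ge r\sum_jk_{ij}(b_i-b_j)-Cr.
\]
Divide by $r$ and use \eqref{S2}, \eqref{T} and \eqref{bi}. We get
$\rho(Be^{-\ell\sqrt N})\le C$ if $i\in\mathcal S$, and $\varsigma b_i\le C$
if $i\in\mathcal T$. Both are false for large $B$.

So \eqref{claim} holds, and it gives \eqref{lip} with
$K=\vartheta B+2\ell M_1$. For $n>K$, the function $u$ solves the original
system. Uniqueness follows from Lemma~\ref{comp}(i).
\end{proof}

\section{Large time behavior}\label{sec:ltb}

In this section $K$ is the constant of \eqref{lip}. We fix $L\ge1$ such that,
for all $\theta,i,x,y$ and all $p,q\in B_K$,
\begin{equation}\label{L}
\begin{gathered}
|\sigma_{\theta i}(x)|\le L,\qquad
|\sigma_{\theta i}(x)-\sigma_{\theta i}(y)|\le L|x-y|,\\
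|H_{\theta i}(x,p)-H_{\theta i}(y,q)|\le L(|x-y|+|p-q|).
\end{gathered}
\end{equation}
The degeneracy set is the compact set
\begin{equation}\label{Sigma}
\Sigma=\Big\{x\in\T^N:\ \text{there is $\xi\ne0$ such that }
\min_{\theta\in\Theta}|\sigma_{\theta i}(x)^T\xi|=0\text{ for every }i\Big\}.
\end{equation}
When the diffusions do not depend on $\theta$, it is the set where
$\sum_iA_i(x)$ is singular.

\subsection{Strong maximum principle for systems}

By Lemma~\ref{comp}(ii), the difference $W$ of two solutions satisfying
\eqref{lip} is a subsolution of
\begin{equation}\label{lin}
\frac{\partial W_i}{\partial t}-\max_\theta\tr(A_{\theta i}(x)D^2W_i)
-L|DW_i|+(\D W)_i=0,\qquad1\le i\le m.
\end{equation}
The next result is a local version of the strong maximum principle of
\cite{ln16}, in which different directions may be handled by different
equations. It is proved with the classical barriers, compare \cite{dalio}.

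\begin{thm}\label{smp}
Let $W$ be a continuous subsolution of \eqref{lin} in $\T^N\times\R$ with
$W_j\le0$ for all $j$. If $W_i(x_0,t_0)=0$ for some $i$ and some
$x_0\notin\Sigma$, then $W_j(x_0,t)=0$ for all $j$ and all $t\le t_0$.
\end{thm}

\begin{proof}
1. At a zero of $W_i$, the test function $0$ gives $\sum_jk_{ij}W_j\ge0$. By
\eqref{irr}, the closed set $Z=\{W_i=0\}$ does not depend on $i$. Moreover,
since $W_j\le0$, each $W_i$ is a subsolution of the scalar equation obtained
from \eqref{lin} by replacing $(\D W)_i$ with $k_iW_i$.

2. Let $g$ be smooth, and suppose that $g|_Z$ has a local maximum at
$(\bar x,\bar t)\in Z$ with $\bar x\notin\Sigma$. We claim that
$\xi=D_xg(\bar x,\bar t)$ vanishes. We may assume that the maximum is strict
and equal to $0$. If $\xi\ne0$, there is $i$ with
$\min_\theta|\sigma_{\theta i}(\bar x)^T\xi|>0$. For large $\lambda$, the
function $h=e^{\lambda g}-1$ then satisfies
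\[
-\frac{\partial h}{\partial t}+\min_\theta\tr(A_{\theta i}D^2h)-L|Dh|-k_i|h|>0
\]
in a small closed space-time ball centered at $(\bar x,\bar t)$. On the
boundary of this ball, $h<0$ at the points of $Z$. So for small $\e>0$ the
function $W_i+\e h$ is negative on the boundary, and it vanishes at the
center. At an interior maximum point we have $W_i\ge-\e|h|$, and the
viscosity inequality contradicts the choice of $h$.

3. Let $V$ be a closed ball of radius $r$ centered at $x_0$ and disjoint from
$\Sigma$. If $Z$ meets $V\times\{t\}$, then $(x_0,t)\in Z$. Indeed, let
$(x_n,t_n)$ minimize $|x-x_0|^2+n(t'-t)^2$ over $(x,t')\in Z$. Then
$x_n\in V$ and $t_n\to t$, and Step 2 gives $x_n=x_0$.

4. Fix $\lambda>2L^2+2Lr+k_1r^2$. Let $(x_0,t_1)\in Z$ and
$0<\tau<r^2/\lambda$, and suppose that $Z$ does not meet
$V\times\{t_1-\tau\}$. For small $\e>0$, the function
$W_1-\e(\lambda(t-t_1)+|x-x_0|^2)$ is negative on the parabolic boundary of
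$V\times[t_1-\tau,t_1]$, and it vanishes at $(x_0,t_1)$. At its maximum point
we have $W_1\ge-\e r^2$. The viscosity inequality gives
$\lambda\le2L^2+2Lr+k_1r^2$, which is false. By Step 3,
$(x_0,t_1-\tau)\in Z$. The theorem follows by iteration.
\end{proof}

\subsection{Ergodic constant and limit solutions}

We do not need to assume that \eqref{erg} has a solution.

\begin{lem}\label{bounded}
Let $u$ be a continuous solution of \eqref{sys} satisfying \eqref{lip}. There
is $c\in\R$ such that the functions $u_i+ct$ are bounded and uniformly
continuous on $\T^N\times[0,+\infty)$.
\end{lem}

\begin{proof}
Comparison with functions independent of $x$ gives
\[
|u_i(x,t+s)-(e^{-s\D}u(0,t))_i|\le K\sqrt N+\mathcal Hs.
\]
By \eqref{irr}, $e^{-\D}$ is a stochastic matrix with positive entries. It is
therefore a strict contraction for the seminorm $\max_iz_i-\min_iz_i$. It
follows that $|u_i(x,t)-u_j(y,t)|\le C$ for all $i,j,x,y,t$.

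Let $\phi^+(s)$ and $\phi^-(s)$ be the maximum and the minimum of
$u_i(x,s)-u_i(x,0)$ over $x$ and $i$. By comparison,
\[
\phi^-(s)\le u_i(x,t+s)-u_i(x,t)\le\phi^+(s).
\]
Since $\phi^\pm(s)\to0$ as $s\to0$, this gives the uniform continuity. It
also shows that $\phi^+$ is subadditive and $\phi^-$ is superadditive. As
$\phi^+-\phi^-$ is bounded, $\phi^\pm(s)/s$ have a common limit $-c$, and
$\phi^-(s)\le-cs\le\phi^+(s)$ for all $s$. Hence $u_i+ct$ is bounded.
\end{proof}

Replacing $H_{\theta i}$ by $H_{\theta i}-c$ and $u$ by $u+ct$, we may assume
that $c=0$. Let $\U$ be the set of all locally uniform limits in
$\T^N\times\R$ of sequences $u(\cdot,\cdot+t_n)$ with $t_n\to+\infty$. This
set is nonempty, compact and invariant under time translations. Its elements
are uniformly bounded solutions of \eqref{sys} in $\T^N\times\R$, and they
are $K$-Lipschitz in $x$.

The function $v_i(x)=\max_{U\in\U}U_i(x,0)$ is $K$-Lipschitz, and it is a
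subsolution of \eqref{erg} with $c=0$. Indeed, let $v_i-\varphi$ have a local
maximum at $x$, and choose $U\in\U$ with $U_i(x,0)=v_i(x)$. Since
$U_j(\cdot,t)\le v_j$ for all $j$ and $t$, the function $U_i-\varphi$ has a
local maximum at $(x,0)$, and $(\D v)_i(x)\le(\D U)_i(x,0)$.

\subsection{The convergence theorem}

Our structure assumption is the following.
\begin{equation}\label{C}
\left\{\begin{array}{l}
\text{For each $x_0\in\Sigma$ there are an open neighborhood $V$ of $x_0$,
a number $\Lambda\ge0$}\\
\text{and an index $i_0$ such that, for all $x\in V$ and $\theta\in\Theta$,
the function}\\[1mm]
\hspace*{2cm}p\mapsto\widetilde H_{\theta i}(x,p)
:=H_{\theta i}(x,p)+\Lambda|\sigma_{\theta i}(x)^Tp|^2\\[1mm]
\text{is convex on $B_K$ for every $i$, and strictly convex on $B_K$ for
$i=i_0$.}
\end{array}\right.
\end{equation}

\begin{thm}[Large time behavior]\label{main}
Assume \eqref{reg} and \eqref{irr}. Let $u\in C(\T^N\times[0,+\infty))^m$ be
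a solution of \eqref{sys} satisfying \eqref{lip}, and assume \eqref{C}. Then
there is a solution $(c,v)\in\R\times W^{1,\infty}(\T^N)^m$ of \eqref{erg}
such that \eqref{conv} holds.
\end{thm}

\begin{cor}\label{cor}
Assume \eqref{reg}, \eqref{irr}, \eqref{S} and \eqref{T}, and suppose that
\eqref{C} holds for every $K$. For every $u_0\in C(\T^N)^m$, the system
\eqref{sys} has a unique continuous solution with $u(\cdot,0)=u_0$, and
\eqref{conv} holds for some solution $(c,v)\in\R\times C(\T^N)^m$ of
\eqref{erg}.
\end{cor}

The theorem rests on two lemmas. The first constructs the corrector, and is
proved in the Appendix. The second is the heart of the paper.

\begin{lem}\label{corrector}
Let $O_1,\dots,O_m$ be open sets, possibly empty, which cover $\Sigma$. There
are compact sets $E_i\subset O_i$ and smooth functions $\chi_i\ge0$ on $\T^N$
such that
\[
\mathcal M_{\theta i}(x):=\sum_jk_{ij}(\chi_j-\chi_i)
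+\tr(A_{\theta i}D^2\chi_i)-L|D\chi_i|\ge1
\quad\text{for all $\theta$, $i$ and }x\in\Sigma\setminus E_i.
\]
\end{lem}

\begin{lem}\label{key}
Under the assumptions of Theorem~\ref{main}, with $c=0$, every $U\in\U$ is
nonincreasing in time.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{key}]
\emph{1. The contact set.}
Suppose the conclusion is false. Then, for some $\eta>0$,
\begin{equation}\label{M}
M:=\max\{U_i(x,s)-U_i(x,0)-\eta s:\ U\in\U,\ x\in\T^N,\ s\ge0,\ 1\le i\le m\}>0.
\end{equation}
Let $\mathcal C$ be the compact set of maximizers $(U,x,s,i)$. On
$\mathcal C$ we have $s>0$, and we claim that $x\in\Sigma$. By the
translation invariance of $\U$, the function
$W=U(\cdot,\cdot+s)-U-M-\eta s$ is a nonpositive subsolution of \eqref{lin},
and $W_i(x,0)=0$. If $x\notin\Sigma$, Theorem~\ref{smp} gives
$U_i(x,t+s)-U_i(x,t)=M+\eta s>0$ for all $t\le0$. This contradicts the
boundedness of $U$.

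Let $v$ be the $K$-Lipschitz stationary subsolution constructed above. We add
the same constant to all its components so that
\begin{equation}\label{norm}
\max_{(U,x,s,i)\in\mathcal C}\{v_i(x)-U_i(x,s)\}=0.
\end{equation}

\emph{2. Choice of the constants and of the test function.}
By \eqref{C} and compactness, there are one $\Lambda\ge0$ and open sets
$O_1,\dots,O_m$ covering $\Sigma$ with the following property. For $x\in O_i$
and all $\theta$, every $\widetilde H_{\theta j}(x,\cdot)$ is convex on
$B_K$, and $\widetilde H_{\theta i}(x,\cdot)$ is strictly convex on $B_K$.
Take $E_i$, $\chi_i$ and $\mathcal M_{\theta i}$ from Lemma~\ref{corrector}.
Put $C_1=29K^2L^2+5KL$, and choose in turn $\alpha,\beta,\nu>0$ such that
\begin{equation}\label{constants}
\alpha L^2\le\eta,\qquad
\beta\max_{\theta,i,x}|\mathcal M_{\theta i}(x)|\le\frac\eta2,\qquad
\nu\ge\alpha,\qquad
\frac{C_1}{\nu}<\min\Big\{\frac\eta4,\beta\Big\}.
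\end{equation}
Choose smooth functions $\mu_i:\T^N\to[\alpha,\nu]$ with $\mu_i=\alpha$ on
$E_i$ and $\mu_i=\nu$ in a neighborhood of $\T^N\setminus O_i$. Set
$\gamma=2\Lambda+1$ and
\[
G(r)=\frac{e^{\gamma r}-1}{\gamma},\qquad
\psi_i(x,a,b)=\frac{\mu_i(x)}2|a|^2+\frac\nu2|a-b|^2-\beta\chi_i(x).
\]
All these objects are now fixed. Let $0<\delta\le\kappa$ be small parameters
(one may take $\delta=\kappa$). Constants $C$ do not depend on them, and
$o(1)$ refers to $\kappa\to0$. Consider
\begin{align*}
\Phi={}&U_i(x,\tau)-U_i(z,t)-\eta(\tau-t)
+\delta G\big(v_i(y)-U_i(x,\tau)\big)\\
&-\delta\kappa\,\psi_i\Big(x,\frac{y-x}{\kappa},\frac{z-x}{\delta\kappa}\Big)
\end{align*}
for $U\in\U$, $1\le i\le m$, $x,y,z\in\R^N$ and $\tau\ge t$. By periodicity
and translation invariance we may restrict to $x\in[0,1]^N$ and $t=0$. The
maximum of $\Phi$ is therefore attained. We denote a maximum point by
$(U,i,x,y,z)$ with $(\tau,t)=(s,0)$, and we write
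\[
a=\frac{y-x}{\kappa},\qquad b=\frac{z-x}{\delta\kappa},\qquad
w_j=v_j(y)-U_j(x,s),\qquad g=G'(w_i)=e^{\gamma w_i}.
\]
The numbers $w_j$ and $g$ are bounded.

\emph{3. Location of the maximum and viscosity inequalities.}
Evaluating $\Phi$ at a maximizer in \eqref{norm}, with $x=y=z$, shows that
$\max\Phi\ge M$. On the other hand,
$U_i(z,0)\ge U_i(x,0)-K\delta\kappa|b|$, and $K|b|-\psi_i$ is bounded above.
Hence
\begin{equation}\label{loc}
0\le M-\big[U_i(x,s)-U_i(x,0)-\eta s\big]\le\delta G(w_i)+C\delta\kappa.
\end{equation}
So all cluster points of $(U,x,s,i)$ as $\kappa\to0$ belong to $\mathcal C$.
For small $\kappa$ we thus have $s>0$ and $x\in\bigcup_jO_j$. We also have
$\delta g<1/2$.

Apply Lemma~\ref{sums} to $U_i(x,\tau)$, $v_i(y)$ and $U_i(z,t)$, with
$\varrho=\delta\kappa^2$. The derivatives of $\Phi$ with respect to the values
of these functions are $1-\delta g$, $\delta g$ and $-1$. We obtain spatial
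gradients $p_1,p_2,p_3\in B_K$ such that
\begin{equation}\label{first}
p_3=\nu(a-b),\qquad gp_2=\mu_i(x)a+p_3,\qquad
(1-\delta g)p_1+\delta gp_2-p_3=\delta\kappa D_x\psi_i,
\end{equation}
and the time derivatives are $\eta/(1-\delta g)$ at $(x,s)$ and $\eta$ at
$(z,0)$. We also obtain matrices $X_1,X_2,X_3$ such that, for all
$\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\R^{3N}$,
\begin{equation}\label{second}
\begin{split}
&(1-\delta g)\langle X_1\zeta_1,\zeta_1\rangle
+\delta g\langle X_2\zeta_2,\zeta_2\rangle-\langle X_3\zeta_3,\zeta_3\rangle\\
&\quad\le\delta\kappa\,D^2\psi_i\Big[\zeta_1,\frac{\zeta_2-\zeta_1}{\kappa},
\frac{\zeta_3-\zeta_1}{\delta\kappa}\Big]
-\delta\gamma g\big(\langle p_2,\zeta_2\rangle-\langle p_1,\zeta_1\rangle\big)^2
+\delta\kappa^2|\zeta|^2.
\end{split}
\end{equation}
Here $D^2\psi_i[\,\cdot\,]$ is the quadratic form of the Hessian of $\psi_i$
at $(x,a,b)$. Let $\theta$ attain the maximum in $F_i(z,p_3,X_3)$. Dropping
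the indices $\theta,i$ from $\sigma$, $A$, $H$ and $\widetilde H$, we have
\begin{align}
\frac{\eta}{1-\delta g}-\tr(A(x)X_1)+H(x,p_1)+(\D U)_i(x,s)&\le0,\label{v1}\\
-\tr(A(y)X_2)+H(y,p_2)+(\D v)_i(y)&\le0,\label{v2}\\
\eta-\tr(A(z)X_3)+H(z,p_3)+(\D U)_i(z,0)&\ge0.\label{v3}
\end{align}

By \eqref{first}, $a$ and $b$ are bounded, so $y-x\to0$. Then \eqref{norm}
gives $\limsup w_i\le0$, while \eqref{loc} gives $G(w_i)\ge-C\kappa$.
Therefore $g\to1$. With $q=p_2-p_1$, we deduce from \eqref{first} that
\begin{equation}\label{qa}
q=\mu_i(x)a+o(1),\qquad|a-b|\le K/\nu.
\end{equation}

\emph{4. Change of speed.}
Let $\iota\in\{0,1\}$, and set
\[
\omega_2=\delta g(1-\iota\kappa),\qquad\omega_1=1-\omega_2,\qquad
\lambda_1=\sqrt{\frac{\omega_1}{1-\delta g}},\qquad
\lambda_2=\sqrt{1-\iota\kappa}.
\]
Since $g\to1$,
\begin{equation}\label{lambda}
\lambda_1=1+\frac{\iota\delta\kappa}2+o(\delta\kappa),\qquad
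\lambda_2=1-\frac{\iota\kappa}2+o(\kappa).
\end{equation}
We multiply \eqref{v1} by $\omega_1$ and \eqref{v2} by $\omega_2$, add them,
and subtract \eqref{v3}. This gives
\begin{equation}\label{sum}
(\lambda_1^2-1)\eta+I_{\rm diff}+I_{\rm ham}+I_{\rm coup}\le0,
\end{equation}
where the last three terms collect the traces, the Hamiltonians and the
coupling. The first term equals $\delta\kappa(\iota\eta+o(1))$.

\emph{5. The diffusion terms.}
Put $S_1=\lambda_1\sigma(x)$, $S_2=\lambda_2\sigma(y)$ and $S_3=\sigma(z)$.
Then
\[
-I_{\rm diff}=(1-\delta g)\tr(S_1^TX_1S_1)+\delta g\tr(S_2^TX_2S_2)
-\tr(S_3^TX_3S_3).
\]
By \eqref{lambda},
\begin{align*}
S_a&:=\frac{S_2-S_1}{\kappa}
=\frac{\sigma(y)-\sigma(x)}{\kappa}-\frac\iota2\sigma(x)+o(1),\\
S_b&:=\frac{S_3-S_1}{\delta\kappa}
=\frac{\sigma(z)-\sigma(x)}{\delta\kappa}-\frac\iota2\sigma(x)+o(1).
\end{align*}
The terms $\iota\sigma(x)/2$ cancel in the difference, which is the reason for
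the form of $\psi_i$. Thus
\[
|S_a|\le L\Big(|a|+\frac\iota2\Big)+o(1),\qquad
|S_a-S_b|\le L(|a|+|b|)+o(1).
\]
Moreover $S_2^Tp_2-S_1^Tp_1=\sigma(x)^Tq+O(\kappa)$, so that
\[
\delta\gamma g\,|S_2^Tp_2-S_1^Tp_1|^2
\ge\Lambda\delta g\,|\sigma(x)^Tq|^2-C\delta\kappa^2.
\]
Apply \eqref{second} to the corresponding columns of $S_1,S_2,S_3$ and sum
over the columns. We write $R$ for any quantity bounded by
$C|a|(|D\mu_i(x)|+|D^2\mu_i(x)|)$ in absolute value. We get
\begin{equation}\label{Idiff}
\begin{split}
I_{\rm diff}\ge{}&\Lambda\delta g|\sigma(x)^Tq|^2
+\delta\kappa\beta\tr(A(x)D^2\chi_i(x))\\
&-\delta\kappa\Big[\mu_i(x)L^2\Big(|a|+\frac\iota2\Big)^2
+\nu L^2(|a|+|b|)^2+R+o(1)\Big].
\end{split}
\end{equation}

\emph{6. The Hamiltonians.}
Let $\hat p=\omega_1p_1+\omega_2p_2\in B_K$. By \eqref{first},
$\hat p-p_3=\delta\kappa(D_x\psi_i-\iota gq)$, where
$D_x\psi_i=\frac12|a|^2D\mu_i-\beta D\chi_i$. Hence \eqref{L} gives
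\begin{align*}
I_{\rm ham}\ge{}&\omega_1H(x,p_1)+\omega_2H(x,p_2)-H(x,\hat p)\\
&-\delta\kappa\big[L(|a|+|b|+\iota|q|)+\beta L|D\chi_i(x)|+R+o(1)\big].
\end{align*}
Define
\[
\Gamma=\widetilde H(x,p_1)+\widetilde H(x,p_2)
-2\widetilde H\Big(x,\frac{p_1+p_2}2\Big)\ge0.
\]
Since $\hat p=(1-2\omega_2)p_1+2\omega_2\frac{p_1+p_2}2$, convexity gives
\begin{equation}\label{jensen}
\omega_1\widetilde H(x,p_1)+\omega_2\widetilde H(x,p_2)-\widetilde H(x,\hat p)
\ge\omega_2\Gamma.
\end{equation}
The term $\Lambda|\sigma(x)^Tp|^2$ contributes
$\Lambda\omega_1\omega_2|\sigma(x)^Tq|^2$ to the left-hand side, and
$\omega_1\omega_2\le\delta g$. Therefore
\begin{equation}\label{Iham}
I_{\rm ham}\ge\omega_2\Gamma-\Lambda\delta g|\sigma(x)^Tq|^2
-\delta\kappa\big[L(|a|+|b|+\iota|q|)+\beta L|D\chi_i(x)|+R+o(1)\big].
\end{equation}

\emph{7. The coupling.}
With $d_j=U_j(x,s)-U_j(z,0)$, we have
\[
I_{\rm coup}=\sum_jk_{ij}\big[d_i-d_j-\omega_2(w_j-w_i)\big].
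\]
Maximality in $i$ gives
$d_i-d_j\ge\delta(G(w_j)-G(w_i))+\delta\kappa(\psi_i-\psi_j)$. Also
$G(w_j)-G(w_i)=gG(w_j-w_i)$, and for $l>0$,
\[
\min_{r\in\R}\{G(r)-lr\}=\frac{l-1-l\log l}{\gamma}\ge-\frac{(1-l)^2}{\gamma}.
\]
Taking $l=1-\iota\kappa$, we obtain
\begin{equation}\label{Icoup}
I_{\rm coup}\ge\delta\kappa\sum_jk_{ij}
\Big[\frac{|a|^2}2(\mu_i-\mu_j)(x)+\beta(\chi_j-\chi_i)(x)\Big]-C\delta\kappa^2.
\end{equation}

\emph{8. End of the proof.}
Insert \eqref{Idiff}, \eqref{Iham} and \eqref{Icoup} in \eqref{sum}. The
terms containing $\Lambda$ cancel. After division by $\delta\kappa$ we have,
for both $\iota=0$ and $\iota=1$,
\begin{equation}\label{final}
\begin{split}
&\iota\eta+\frac{g(1-\iota\kappa)}{\kappa}\Gamma+\beta\mathcal M_{\theta i}(x)
+\frac{|a|^2}2\sum_jk_{ij}(\mu_i-\mu_j)(x)\\
&\quad\le\mu_i(x)L^2\Big(|a|+\frac\iota2\Big)^2+\nu L^2(|a|+|b|)^2
+L(|a|+|b|+\iota|q|)+R+o(1).
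\end{split}
\end{equation}
All the terms other than the one containing $\Gamma$ are bounded, so
$\Gamma\to0$. Pass to a sequence $\kappa\to0$ along which $i$ is fixed and
$\theta,x,a,b,p_1,p_2,q$ converge. We mark the limits with a bar. By Step 3,
$\bar x\in\Sigma$. There are three cases.

If $\bar x\in O_i$, then $\Gamma\to0$ and the strict convexity of
$\widetilde H_{\bar\theta i}(\bar x,\cdot)$ give $\bar q=0$. By \eqref{qa},
$\bar a=0$ and $|\bar b|\le K/\nu$. In particular $R\to0$, and \eqref{final}
yields
\[
\iota\eta+\beta\mathcal M_{\bar\theta i}(\bar x)
\le\iota\frac{\mu_i(\bar x)L^2}4+\frac{C_1}\nu.
\]
In the first case, $\bar x\in E_i$. We take $\iota=1$. Since
$\mu_i(\bar x)=\alpha$, we get $\eta/4\le C_1/\nu$ from \eqref{constants}.
In the second case, $\bar x\in O_i\setminus E_i$. We take $\iota=0$, and
Lemma~\ref{corrector} gives $\beta\le C_1/\nu$.

In the third case, $\bar x\notin O_i$. Near $\bar x$ we have
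$\mu_i=\nu\ge\mu_j$, so $R=0$ and the sum in \eqref{final} is nonnegative. By
\eqref{qa}, $|\bar a|\le2K/\nu$ and $|\bar b|\le3K/\nu$. Taking $\iota=0$ and
using Lemma~\ref{corrector}, we get
\[
\beta\le\frac{4K^2L^2+25K^2L^2+5KL}{\nu}=\frac{C_1}\nu.
\]
Each of the three cases contradicts \eqref{constants}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{bounded} we may assume that $c=0$ and that $u$ is bounded. Let
$U\in\U$. By Lemma~\ref{key} and \eqref{lip}, $U(\cdot,t)$ converges uniformly
as $t\to+\infty$ to a $K$-Lipschitz function $v^\infty$. Since $\U$ is closed
and translation invariant, the stationary function $v^\infty$ belongs to
$\U$. So it solves \eqref{erg}, and $u(\cdot,t_n)\to v^\infty$ for some
$t_n\to+\infty$. By Lemma~\ref{comp}(i), $|u(\cdot,t)-v^\infty|_\infty$ is
nonincreasing. Hence it tends to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
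For Lipschitz $u_0$, combine Theorems~\ref{grad} and~\ref{main}. In general,
let $u^n$ be the solutions for Lipschitz data $u_0^n\to u_0$. By
Lemma~\ref{comp}(i), $u^n$ converges uniformly in $\T^N\times[0,+\infty)$ to
a solution $u$, and every continuous solution with initial datum $u_0$ equals
$u$. The $u^n$ have the same ergodic constant, and their limits $v^n$ form a
Cauchy sequence. Then \eqref{conv} holds with $v=\lim v^n$, which solves
\eqref{erg} by stability.
\end{proof}

\begin{rem}
Suppose that $D_pH_{\theta i}$ exists and is continuous in $(\theta,x,p)$.
Then \eqref{C} is needed only for $x\in V\cap\Sigma$. Indeed, the left-hand
side of \eqref{jensen} divided by $\omega_2$ equals
\[
\widetilde H(x,p_2)-\widetilde H(x,p_1)
-\int_0^1\langle D_p\widetilde H(x,p_1+r\omega_2q),q\rangle\,dr,
\]
which is continuous in $x$, uniformly in the other variables. By \eqref{loc},
${\rm dist}(x,\Sigma)\to0$ as $\delta\to0$ with $\kappa$ fixed. So, if
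$\delta$ is small enough in terms of $\kappa$, \eqref{jensen} holds up to an
error $\omega_2\kappa^2$, with $\Gamma$ evaluated at a point of $\Sigma$
nearest to $x$. The rest of the proof is unchanged.
\end{rem}

\subsection{Examples and counterexamples}

In the first three examples the data satisfy \eqref{reg}.

\begin{ex} (Fully nonlinear equations)
The Hamiltonians $a(x)|p|^k+\langle b_\theta(x),p\rangle-f_\theta(x)$, with
$k>1$ and $a>0$, are strictly convex and satisfy \eqref{S}. So
Corollary~\ref{cor} applies to \eqref{ex-scalar}, and to systems of such
equations, for arbitrary diffusions. An instance is
\[
\frac{\partial u}{\partial t}-\lambda_{\min}(D^2u)+|Du|^k=f(x),
\]
for which $\Sigma=\T^N$ when $N\ge2$.

In \cite{cgmt} the assumptions are $H_i\in C^2$, $D_p^2H_i\ge2c_0I$ with
$c_0>0$, $|D_xH_i|\le C(1+|p|^2)$ and $A_i\in C^2$. Then
$\langle p,D_pH_i\rangle-H_i\ge c_0|p|^2-\mathcal H$, so \eqref{S} holds. Also
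$A_i^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{sv}. Thus Corollary~\ref{cor}
applies.
\end{ex}

\begin{ex} (Asymmetric systems)
For \eqref{ex-asym} with ${\rm Lip}(b)+{\rm Lip}(\sigma_1)^2<1$, take
$\mathcal T=\{1\}$, $\mathcal S=\{2\}$, $i_0=2$ and $\Lambda=0$.
Corollary~\ref{cor} applies. It does so even when $A_1=0$, in which case the
first equation is a transport equation.
\end{ex}

\begin{ex} (Convexity in the degenerate directions only)
Suppose that $D_p^2H_{\theta i}$ is continuous in $(\theta,x,p)$, and that it
is positive definite on $\ker A_{\theta i}(x)$ for all $\theta,i,p$ and all
$x\in\Sigma$. By compactness, $D_p^2H_{\theta i}+2\Lambda A_{\theta i}>0$
near $\Sigma\times B_K$ for large $\Lambda$. So \eqref{C} holds. For instance,
Corollary~\ref{cor} applies in $\T^2$ to
\[
\frac{\partial u}{\partial t}-u_{x_1x_1}+(u_{x_1}^2-1)^2+u_{x_2}^2=f(x),
\]
which is neither convex in the gradient nor uniformly parabolic.
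\end{ex}

The two counterexamples are first order systems
\begin{equation}\label{two}
\frac{\partial u_1}{\partial t}+H_1(x,Du_1)+u_1-u_2=0,\qquad
\frac{\partial u_2}{\partial t}+H_2(x,Du_2)+u_2-u_1=0
\end{equation}
in dimension $2$, with both Hamiltonians satisfying \eqref{reg} and
\eqref{S}. For convenience we use the period $2\pi$; a dilation brings them
back to $\T^2$.

\begin{ex}\label{ex-split} (Strict convexity cannot be shared)
Let
\begin{align*}
H_1(x,p)&=-p_1+(p_1+p_2)^2+(|p|-1)_+^2-|\sin x_2|,\\
H_2(x,p)&=-p_1+(p_1-p_2)^2+(|p|-1)_+^2-|\sin x_2|.
\end{align*}
Both are convex, and $H_1+H_2$ is uniformly convex. The pair
\[
\underline u_1=\tfrac12\sin(x_1-x_2+t),\qquad
\underline u_2=\tfrac12\sin(x_1+x_2+t)
\]
is a subsolution, because $|\underline u_1-\underline u_2|\le|\sin x_2|$. The
pair
\[
\overline u_1=\overline u_2=\tfrac12\sin(x_1+t)+2\,{\rm dist}(x_2,2\pi\Z)
\]
is a supersolution. Indeed, for a test function touching from below, the time
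derivative equals $p_1$, and either $\sin x_2=0$ or $|p_1\pm p_2|\ge3/2$. We
have $\underline u\le\overline u$, with equality on $\{x_2=0\}$. So the
solution with initial datum $\underline u(\cdot,0)$, which satisfies
\eqref{lip} by Theorem~\ref{grad}, equals $\frac12\sin(x_1+t)$ on
$\{x_2=0\}$. Thus \eqref{conv} fails.
\end{ex}

\begin{ex}\label{ex-nonconvex} (The other Hamiltonians must be convex)
We construct a system \eqref{two} which has a smooth, nonstationary, time
periodic solution, although $H_1$ is smooth and uniformly convex. Let
\[
Y(\xi,y)=(3+\cos y)\sin\xi+\tfrac18\sin y\sin2\xi.
\]
Its gradient in $(\xi,y)$ is $DY=\big(P(\cos\xi,y),\ \sin\xi\;Q(\cos\xi,y)\big)$,
where
\[
P(r,y)=(3+\cos y)r+\tfrac14(2r^2-1)\sin y,\qquad
Q(r,y)=\tfrac14r\cos y-\sin y.
\]
Note that $\partial_rP\ge1$ for $|r|\le1$. Let $r_0$ be a smooth periodic
function equal to $4\tan y$ where $|\tan y|\le1/2$, and put
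\[
p_0(y)=(P(r_0(y),y),0),\qquad V=DY-p_0.
\]
Then $|V(\xi,y)|\le C|Q(\cos\xi,y)|$. Indeed, where $|\tan y|\le1/2$ we have
$Q(r,y)=\frac14(r-r_0(y))\cos y$, and elsewhere $|Q(\cos\xi,y)|$ is bounded
away from $0$.

Fix $y,\xi,\xi'$ and let $\Delta=|DY(\xi,y)-DY(\xi',y)|$. The first component
gives $|\cos\xi-\cos\xi'|\le\Delta$. The second then gives
$|\sin\xi-\sin\xi'|\,|Q(\cos\xi,y)|\le\frac54\Delta$. Therefore
\[
{\rm dist}(\xi-\xi',2\pi\Z)\,|V(\xi,y)|\le C\Delta.
\]
Let $\phi=\e|V|^2$, so that $D\phi=2\e(DV)^TV$. The last inequality implies
\[
|\phi(\xi,y)-\phi(\xi',y)|+|D\phi(\xi,y)-D\phi(\xi',y)|\le C\e\Delta.
\]
Fix $\e>0$ with $C\e\le1/2$, and set $\widetilde Y=Y+\phi$. Then
\[
|\phi(\xi,y)-\phi(\xi',y)|\le\frac\Delta2
\le|D\widetilde Y(\xi,y)-D\widetilde Y(\xi',y)|.
\]
Since $\phi$ and $D\widetilde Y$ are smooth in $y$, it follows that
$\phi(\xi,y)$ is a well-defined Lipschitz function of
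$(y,D\widetilde Y(\xi,y))$. Extend this function to a bounded Lipschitz
function $h(y,p)$, periodic in $y$. With $R=|D\widetilde Y|_\infty$, define
\[
H_1(x,p)=-p_1+\e|p-p_0(x_2)|^2,\qquad
H_2(x,p)=-p_1-h(x_2,p)+(|p|-R)_+^2.
\]
Then $u_1=Y(x_1+t,x_2)$ and $u_2=\widetilde Y(x_1+t,x_2)$ solve \eqref{two},
and \eqref{conv} fails.
\end{ex}

\section{Appendix}

\subsection{Proof of Lemma~\ref{corrector}}

Choose smooth functions $\zeta_l:\T^N\to[0,1]$ with supports $E_l\subset O_l$
such that $\max_l\zeta_l=1$ on $\Sigma$. If $m=1$, then $\Sigma\subset E_1$
and we take $\chi_1=0$. Let $m\ge2$. Let $n(i,l)\le m-1$ be the length of a
shortest path from $i$ to $l$ in \eqref{irr}, with $n(i,i)=0$, and let $k_*$
be the smallest positive $k_{ij}$. For small $\e>0$ put
\[
\chi_i=\sum_l\e^{n(i,l)}\zeta_l^m.
\]
Let $x\in\Sigma\setminus E_i$. The function $\zeta_i$ vanishes near $x$. For
$l\ne i$, write $n=n(i,l)\ge1$. There is $j$ with $k_{ij}\ge k_*$ and
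$n(j,l)=n-1$. Moreover
$\tr(A_{\theta i}D^2\zeta_l^m)\ge m\zeta_l^{m-1}\tr(A_{\theta i}D^2\zeta_l)$.
Hence, with $C$ independent of $\e$,
\[
\mathcal M_{\theta i}(x)\ge\sum_{l\ne i}\e^{n(i,l)-1}\zeta_l(x)^{m-1}
\big(k_*\zeta_l(x)-C\e\big).
\]
A term of this sum is negative only if $\zeta_l(x)<C\e/k_*$, and it is then
at least $-C'\e^m$. One term has $\zeta_l(x)=1$, and it is at least
$k_*\e^{m-2}/2$. For small $\e$ the sum is therefore bounded below by a
positive constant. It remains to multiply the $\chi_i$ by a large number.
\qed

\subsection{A nonlinear form of the theorem of sums}

The following consequence of \cite[Theorem 3.2]{cil} justifies the formal
second order calculus at a maximum point of a nonlinear expression. We apply
it with time counted among the variables $\xi_l$, and keep only the spatial
blocks of the matrices.

\begin{lem}\label{sums}
Let $f_l$ be continuous near $\bar\xi_l\in\R^{n_l}$ for $1\le l\le k$, and put
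$\bar r_l=f_l(\bar\xi_l)$. Let $\Psi(r,\xi)$ be $C^2$ near
$(\bar r,\bar\xi)$, with $\omega_l=\partial_{r_l}\Psi(\bar r,\bar\xi)\ne0$.
Suppose that $\Psi(f_1(\xi_1),\dots,f_k(\xi_k),\xi)$ has a local maximum at
$\bar\xi$. Set $P_l=-D_{\xi_l}\Psi(\bar r,\bar\xi)/\omega_l$. Let $Q$ be the
Hessian at $\bar\xi$ of the function obtained by replacing each $f_l(\xi_l)$
with $\bar r_l+\langle P_l,\xi_l-\bar\xi_l\rangle$.

Then for every $\varrho>0$ there are matrices $X_l$ such that $(P_l,X_l)$
belongs to $\overline J^{2,+}f_l(\bar\xi_l)$ if $\omega_l>0$, to
$\overline J^{2,-}f_l(\bar\xi_l)$ if $\omega_l<0$, and
\[
\sum_l\omega_l\langle X_l\zeta_l,\zeta_l\rangle
\le-\langle Q\zeta,\zeta\rangle+\varrho|\zeta|^2\qquad\text{for all }\zeta.
\]
\end{lem}

\begin{proof}
We may assume that $\omega_l>0$, $\bar\xi=0$ and $\Psi(\bar r,0)=0$. Put
$e_l(\xi_l)=f_l(\xi_l)-\bar r_l-\langle P_l,\xi_l\rangle$. By Taylor's formula
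and Young's inequality, for $\xi$ near $0$,
\[
0\ge\Psi(f(\xi),\xi)\ge\sum_lh_l(e_l(\xi_l))+\frac12\langle Q\xi,\xi\rangle
-\frac\varrho4|\xi|^2,\qquad h_l(r)=\omega_lr-C_\varrho r^2.
\]
So the right-hand side has a local maximum at $0$. By
\cite[Theorem 3.2]{cil}, there are
$(0,Y_l)\in\overline J^{2,+}(h_l\circ e_l)(0)$ with
${\rm diag}(Y_1,\dots,Y_k)\le-Q+\varrho I$. Let $g$ be the increasing local
inverse of $h_l$. A superjet $(q,Y)$ of $h_l\circ e_l$ gives the superjet
$(g'q,\,g'Y+g''q\otimes q)$ of $e_l$. Passing to the limit,
$(0,Y_l/\omega_l)\in\overline J^{2,+}e_l(0)$. Take $X_l=Y_l/\omega_l$.
\end{proof}

\subsection{Comparison principles}

The following facts are standard, see \cite{cil,ik91} and
\cite[Section 4]{ln16}.

\begin{lem}\label{comp}
Let $u$ and $w$ be a continuous subsolution and a continuous supersolution of
\eqref{sys}.
\begin{itemize}
\item[(i)] If one of them is Lipschitz in $x$, uniformly in $t$, then
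$\max_{x,i}(u_i-w_i)(x,t)$ is nonincreasing in $t$.
\item[(ii)] If both are $K$-Lipschitz in $x$, then $u-w$ is a subsolution of
\eqref{lin}, with $L$ as in \eqref{L}.
\item[(iii)] Suppose that the $H_{\theta i}$ are globally Lipschitz, uniformly
in $\theta$. Then comparison holds between semicontinuous sub- and
supersolutions, both for \eqref{sys} and for the system
$\e\phi_i+F_i+(\D\phi)_i=0$ with $\e>0$. The latter system, and the Cauchy
problem for \eqref{sys} with Lipschitz data, have continuous solutions.
\end{itemize}
\end{lem}

We recall the reason. One maximizes
$u_i(x,t)-w_i(y,s)-\varphi(x,t)-n|x-y|^2-n(t-s)^2$, and uses in both
inequalities a $\theta$ which is optimal for the supersolution. In (i) and
(ii) the gradients stay bounded, so only local Lipschitz constants of the
$H_{\theta i}$ are involved. The errors due to the dependence on $x$ are
$O(|x-y|+n|x-y|^2)$, and they vanish as $n\to\infty$. This gives (ii). For (i)
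and (iii) one also maximizes over $i$, which gives the coupling the right
sign. Existence follows by Perron's method.

\end{document}
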